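\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A One-Inequality Proof of the Error-Decay Rate of Interleaved Reed-Solomon Polar Concatenated Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahdavifar, El-Khamy, Lee and Kang showed that polar codes concatenated with interleaved Reed-Solomon codes achieve capacity with frame error probability at most $2^{-N^{1-\eps}}$, where $N$ is the frame length and $\eps>0$ is arbitrary. Their proof rests on the Arikan--Telatar theorem on the rate of polarization. We give a short proof from the definitions, for the same codes and the same decoder. Its core is one inequality. If $I$ denotes mutual information and $Z$ the Bhattacharyya parameter, then for small $a>0$ each polarization step shrinks the average of $\sqrt{I}/(\log(4/Z))^{a}$ by a constant factor. This gives the number of good bit-channels and their reliability at once. No martingale convergence, law of large numbers, or passage from rough to fine polarization is needed.
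\end{abstract}

\section{Introduction}
\label{sec:intro}

Arikan's polar codes \cite{Arikan} achieve the capacity of every binary-input symmetric memoryless (BSM) channel under successive cancellation (SC) decoding. At length $n$, their error probability is at most $2^{-n^{\beta}}$ for any fixed $\beta<1/2$ and large $n$ \cite{AT}. An outer code, in the manner of Forney \cite{Forney}, makes the decay much faster. Bakshi, Jaggi and Effros \cite{BJE} used one Reed-Solomon (RS) code over a field of size exponential in $n$. Mahdavifar, El-Khamy, Lee and Kang \cite{MELK} used interleaved RS codes over a small field. Their main result \cite[Theorem 5]{MELK} is that, for any $\eps>0$, this scheme can achieve capacity with frame error probability at most $2^{-N^{1-\eps}}$ at total length $N$.

The outer code enters that result only through a union bound. The difficulty lies in the statement quoted from \cite{Arikan,AT}: the fraction of bit-channels with Bhattacharyya parameter below $2^{-n^\beta}/n$ approaches capacity. The standard proofs of this statement have two stages. The first shows that most bit-channels become almost perfect or almost useless. It uses martingale convergence \cite{Arikan}, or an elementary substitute \cite{AlT,GX,HAU}. The second restarts the process from the almost perfect channels and follows a typical sequence of further steps. It uses bootstrapping and large deviations \cite{AT,GX} or, in Tal's simplified proof \cite{Tal}, almost sure convergence and the strong law of large numbers. The union bound would tolerate a weaker inner estimate, such as Arikan's original one, but that estimate is also proved in two stages.

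In this paper, both stages are replaced by one inequality for a single polarization step. The inequality concerns the potential
$$
\Phi=\frac{\sqrt{I}}{\bigl(\log (4/Z)\bigr)^{a}},
$$
where $I$ is the mutual information of a channel, $Z$ is its Bhattacharyya parameter, and $a>0$ is small. When $Z$ is small, a step increases the denominator on average. When $Z$ is not small, a step splits the information unevenly, and the numerator decreases on average. Hence the average of $\Phi$ decays geometrically. A bit-channel that is not good has a small denominator, so these bit-channels together carry almost no information. Since information is conserved, there must be enough good ones.

Several earlier ideas are related to this argument. Square-root potentials are used for the first stage by Guruswami and Xia \cite{GX} and by Hassani, Alishahi and Urbanke \cite{HAU}. Dumer \cite{Dumer} proves polarization by following a product of two channel parameters. The closest precedent is due to Mondelli, Hassani and Urbanke \cite{MHU}. They bound the average of a small power of $Z(1-Z)$ with the help of an auxiliary function, obtain polynomially small error from it, and add a second stage to reach $2^{-n^\beta}$. Within the second stage, Tal \cite{Tal} exploits the fact that doubling $Z$ costs little once $Z$ is small, and Wang and Duursma \cite{WD} use a negative moment of the growth factors of $\log(1/Z)$. Our contribution is the potential $\Phi$ and its contraction for all channels (Lemma~\ref{lem:contract}), which appear to be new. The construction and the final union bound are those of \cite{MELK}.

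Section~\ref{sec:polar} recalls polar codes and verifies the elementary facts that we use. Section~\ref{sec:scheme} describes the concatenated code. The contraction inequality and the main theorem are proved in Section~\ref{sec:limits}, and Section~\ref{sec:conclusion} contains closing remarks.

\section{Arikan's polar codes}
\label{sec:polar}

Everything in this section is from \cite{Arikan}. The short proofs are included so that no result on polar codes has to be assumed. Logarithms are to base $2$.

For a binary-input discrete memoryless channel (B-DMC) $V$, let $I(V)\in[0,1]$ be the mutual information under uniform input, and let
$$
Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}\ \in[0,1].
$$
A BSM channel is a B-DMC $W$ with $W(y|1)=W(\pi(y)|0)$ for some involution $\pi$ of the outputs. Its capacity is $I(W)$.

Send independent uniform bits $X_1,X_2$ through two copies of $V$, with outputs $Y_1,Y_2$, and put $U=X_1\oplus X_2$. One polarization step produces the channels
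$$
V^-:U\to(Y_1,Y_2),\qquad V^+:X_2\to(Y_1,Y_2,U).
$$
They satisfy
\begin{gather}
I(V^-)+I(V^+)=2I(V),\label{eq:I}\\
Z(V^+)=Z(V)^2,\qquad Z(V^-)\leq 2Z(V).\label{eq:Z}
\end{gather}
Equation \eqref{eq:I} is the chain rule for $I(U,X_2;Y_1,Y_2)$. For \eqref{eq:Z}, write $f_x=V(y_1|x)$ and $g_x=V(y_2|x)$. The output $(y_1,y_2,u)$ contributes $\frac12\sqrt{f_0f_1g_0g_1}$ to $Z(V^+)$. The output $(y_1,y_2)$ contributes to $Z(V^-)$ the amount
\begin{multline*}
\tfrac12\sqrt{f_0f_1(g_0^2+g_1^2)+g_0g_1(f_0^2+f_1^2)}\\
\leq\tfrac12\sqrt{f_0f_1}\,(g_0+g_1)+\tfrac12\sqrt{g_0g_1}\,(f_0+f_1).
\end{multline*}
Summing over the outputs gives \eqref{eq:Z}.

For $n=2^s$, the polarization matrix $G_n$ is defined by $G_1=[1]$ and
$$
uG_{2n}=\bigl((u_o\oplus u_e)G_n,\ u_eG_n\bigr),
$$
where $u_o$ and $u_e$ list the odd and even coordinates of $u$. Let $U_1^n$ be uniform, and let $Y_1^n$ be the result of sending $U_1^nG_n$ over $W$. The $i$-th bit-channel is $W_n^{(i)}:U_i\to(Y_1^n,U_1^{i-1})$. In the recursion, $U_{2i-1}\oplus U_{2i}$ and $U_{2i}$ are the inputs of two independent copies of $W_n^{(i)}$, whose outputs together determine, and are determined by, $(Y_1^{2n},U_1^{2i-2})$. Thus, up to relabeling of the outputs,
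\begin{equation}
\label{eq:rec}
W_{2n}^{(2i-1)}=\bigl(W_n^{(i)}\bigr)^-,\qquad W_{2n}^{(2i)}=\bigl(W_n^{(i)}\bigr)^+.
\end{equation}

For $0<\beta<1/2$, the good bit-channels are indexed by
$$
\cG_n(W,\beta)=\bigl\{i: Z(W_n^{(i)})<2^{-n^\beta}/n\bigr\}.
$$
The polar code with information set $\cA\subseteq\cG_n(W,\beta)$ places the message in the coordinates $\cA$ of $u$, sets the other coordinates to zero, and transmits $uG_n$. The SC decoder visits the indices $i\in\cA$ in increasing order. It chooses the likelier input of $W_n^{(i)}$, treating its earlier decisions as correct.

\begin{lemma}
\label{lem:sc}
On a BSM channel, the SC decoder fails with probability at most $2^{-n^\beta}$, whichever message is sent.
\end{lemma}
\begin{IEEEproof}
For input $u$ and output $Y$, let
$$
\rho_i(u,Y)=\frac{W_n^{(i)}(Y,u_1^{i-1}\,|\,u_i\oplus1)}{W_n^{(i)}(Y,u_1^{i-1}\,|\,u_i)}.
$$
A first wrong decision at index $i$ forces $\rho_i\geq1$. Obtain $Y'$ from $Y$ by applying $\pi$ wherever $uG_n$ has a $1$. Then $Y'$ is distributed as the output for the zero input, and $W^n(Y|vG_n)=W^n(Y'|(v\oplus u)G_n)$ for all $v$. Hence $\rho_i(u,Y)=\rho_i(0,Y')$, so the law of $\rho_i$ does not depend on $u$. We may therefore compute with $u$ uniform on $\{0,1\}^n$, which gives
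$$
P\{\rho_i\geq1\}\leq\mathbb{E}\sqrt{\rho_i}=Z(W_n^{(i)}).
$$
Now sum over $i\in\cA$.
\end{IEEEproof}

\section{The RS-polar concatenated code}
\label{sec:scheme}

The scheme of \cite{MELK} has an inner polar code of length $n$ and dimension $k=rt$, and $r$ outer RS codes of length $m<2^t$ over $\F_{2^t}$. Each outer code has dimension $m-2\tau$, so its rate is $R_o=1-2\tau/m$ and it corrects $\tau$ symbol errors.

Write the $r$ outer codewords as the rows of an $r\times m$ array. Each column, read as $k$ bits, is the message of one inner codeword. The total length is $N=nm$ and the total rate is $(k/n)R_o$.

The receiver applies SC decoding to each of the $m$ inner blocks and then bounded-distance decoding to each row. A failed inner block corrupts at most one symbol per row. Consequently, the frame is recovered whenever at most $\tau$ inner decoders fail.

\section{Theoretical performance limits}
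\label{sec:limits}

We first prove the one-step inequality. We then use it to count the good bit-channels and to bound the frame error probability.

\subsection{Contraction in one polarization step}

The first lemma says that information splits unevenly unless $Z$ is small. Its proof is the familiar comparison with an erasure channel from the theory of strong data processing; see \cite{PW}.

\begin{lemma}
\label{lem:split}
Every B-DMC $V$ satisfies
$$
I(V^-)\leq\bigl(1-\tfrac12Z(V)^2\bigr)I(V).
$$
\end{lemma}
\begin{IEEEproof}
Let $q(y)=\min_xV(y|x)$ and $e=\sum_yq(y)$. By Cauchy--Schwarz,
$$
Z(V)^2\leq e\sum_y\max_xV(y|x)\leq2e.
$$
Attach to the second channel use a flag $E\in\{0,1\}$, equal to $1$ with conditional probability $q(Y_2)/V(Y_2|X_2)$. Then $P\{Y_2=y,E=1\,|\,X_2=x\}=q(y)$ for both values of $x$. In particular, $P\{E=1\}=e$ and $E$ is independent of $(X_1,X_2)$.

Given $E=1$, the bit $X_2$ is uniform and independent of $(X_1,Y_1,Y_2)$, so the outputs carry no information about $U=X_1\oplus X_2$. Given $E=0$, they carry at most what they would if $X_2$ were also revealed, which is $I(X_1;Y_1)=I(V)$. Therefore
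$$
I(V^-)\leq I(U;Y_1,Y_2\,|\,E)\leq(1-e)I(V),
$$
and the lemma follows from $e\geq Z(V)^2/2$.
\end{IEEEproof}

For $a>0$, define
$$
L(V)=\log\frac{4}{Z(V)}\geq2,\qquad \Phi(V)=\frac{\sqrt{I(V)}}{L(V)^a}\leq1,
$$
with $L(V)=\infty$ and $\Phi(V)=0$ when $Z(V)=0$.

\begin{lemma}
\label{lem:contract}
For every $0<\gamma<1/2$ there is an $a>0$ such that every B-DMC $V$ satisfies
$$
\frac{\Phi(V^-)+\Phi(V^+)}{2}\leq2^{-a\gamma}\,\Phi(V).
$$
\end{lemma}
\begin{IEEEproof}
If $I(V)=0$ or $Z(V)=0$, both sides vanish by \eqref{eq:I} and \eqref{eq:Z}. Otherwise, put $L=L(V)$. By \eqref{eq:I} and Lemma~\ref{lem:split},
$$
I(V^\pm)=(1\pm d)I(V)\quad\text{with}\quad \tfrac12Z(V)^2\leq d\leq1.
$$
By \eqref{eq:Z}, $L(V^-)\geq L-1$ and $L(V^+)=2(L-1)$. So it suffices to show that
$$
\lambda=\Bigl(\frac{L}{L-1}\Bigr)^{a}\ \frac{\sqrt{1-d}+2^{-a}\sqrt{1+d}}{2}
$$
is at most $2^{-a\gamma}$. Fix $K>2$ so large that $\kappa=K/(K-1)$ satisfies $\log\kappa<1/2-\gamma$.

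If $L\geq K$, then Cauchy--Schwarz gives
$$
\lambda\leq\kappa^a\sqrt{\frac{1+4^{-a}}{2}}=2^{\,a(\log\kappa-1/2)+O(a^2)},
$$
which is below $2^{-a\gamma}$ for all small $a>0$.

If $L<K$, then $Z(V)>2^{2-K}$, so $d\geq\delta=4^{-K}$. Since $\sqrt{1-d}+\sqrt{1+d}$ is strictly decreasing on $[0,1]$,
$$
\lambda\leq2^a\ \frac{\sqrt{1-\delta}+\sqrt{1+\delta}}{2}.
$$
As $a\to0$, this bound tends to a constant less than $1$, while $2^{-a\gamma}$ tends to $1$.

Neither bound depends on $V$, so one small $a$ serves for all channels.
\end{IEEEproof}

\subsection{Asymptotic analysis of the frame error probability}

Iterating Lemma~\ref{lem:contract} gives the rate-of-polarization estimate of \cite{AT}, in the finite-length form known from \cite{GX,MHU}.

\begin{lemma}
\label{lem:count}
Let $0<\beta<\gamma<1/2$, and take $a$ from Lemma~\ref{lem:contract}. For every B-DMC $W$ and every $n=2^s$,
$$
\frac{|\cG_n(W,\beta)|}{n}\geq I(W)-\Bigl(\frac{n^\beta+\log n+2}{n^\gamma}\Bigr)^{a}.
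$$
\end{lemma}
\begin{IEEEproof}
Write $I_i$, $L_i$, $\Phi_i$ for the parameters of $W_n^{(i)}$. Applying \eqref{eq:I} and Lemma~\ref{lem:contract} along the $s$ levels of \eqref{eq:rec} gives
$$
\sum_iI_i=nI(W),\qquad\sum_i\Phi_i\leq n^{1-a\gamma}.
$$
If $i$ is good, we use $I_i\leq1$. If not, then $L_i\leq\ell=n^\beta+\log n+2$, and so $I_i\leq\sqrt{I_i}\leq\ell^a\Phi_i$. Hence
$$
nI(W)\leq|\cG_n(W,\beta)|+\ell^an^{1-a\gamma}.
$$
Dividing by $n$ proves the lemma.
\end{IEEEproof}

We can now prove \cite[Theorem 5]{MELK}.

\begin{theorem}
\label{thm:main}
Let $W$ be a BSM channel and let $\eps>0$. For every sufficiently large $n=2^s$, the remaining parameters of the RS-polar concatenated code can be chosen so that its frame error probability is at most $2^{-N^{1-\eps}}$ for every message, and its rate is at least $I(W)-o(1)$ as $n\to\infty$.
\end{theorem}
\begin{IEEEproof}
We may assume $\eps<1$. Fix any $0<\beta<1/2$, let $n^\beta>4$, and set
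$$
m=\bigl\lceil n^{(1-\eps)/\eps}\bigr\rceil,\quad t=\lceil\log(m+1)\rceil,\quad\tau=\bigl\lfloor2m/n^{\beta}\bigr\rfloor.
$$
Then $2\tau<m<2^t$, so the outer codes exist. Also $m^\eps\geq n^{1-\eps}$, which is equivalent to $m\geq N^{1-\eps}$. Form the information set from $\cG_n(W,\beta)$ by discarding fewer than $t$ indices, so that its size $k$ is a multiple of $t$.

Since $t=O(\log n)$, Lemma~\ref{lem:count} gives $k/n\geq I(W)-o(1)$. Since $R_o\geq1-4n^{-\beta}$, the total rate is also at least $I(W)-o(1)$.

Fix a message. The $m$ inner decoders then fail independently, each with probability at most $2^{-n^\beta}$ by Lemma~\ref{lem:sc}. A frame error requires some $\tau+1$ of them to fail, and $n^\beta(\tau+1)>2m$. Its probability $\cE$ therefore satisfies
$$
\cE\leq\binom{m}{\tau+1}2^{-n^\beta(\tau+1)}\leq2^m\,2^{-2m}\leq2^{-N^{1-\eps}},
$$
as claimed.
\end{IEEEproof}

For $\eps<1/2$ and $\beta=1/2-\eps$, these are, up to rounding, the parameters chosen in \cite{MELK}: $n=N^\eps$, $m=N^{1-\eps}$ and $R_o=1-4N^{-\eps(0.5-\eps)}$.

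The bound also holds for the successive decoder of \cite[Section IV-B]{MELK}, which corrects each row before SC decoding resumes. Indeed, the proof of Lemma~\ref{lem:sc} bounds the probability that an inner block has $\rho_i\geq1$ for some $i\in\cA$. If at most $\tau$ blocks have this property, then by induction on the rows, each row reaches its RS decoder with at most $\tau$ errors.

\section{Discussions and conclusion}
\label{sec:conclusion}

We have derived the error-decay rate of interleaved RS-polar codes from one contraction inequality and a union bound. The proof never shows that the bit-channels polarize in both directions. It only bounds the total information in those that are not good. For this reason it needs no lower bound on $Z(V^-)$, no inequality relating $I(V)$ to $Z(V)$ for a single channel, and no limiting random variable. The threshold $1/2$ appears in the first case of Lemma~\ref{lem:contract}: the two branches multiply $L$ by at least about $1$ and $2$, and the geometric mean of these factors is $2^{1/2}$.

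The argument is also effective. For fixed $\eps$, the gap to capacity in Theorem~\ref{thm:main} is at most a negative power of $N$, uniformly over BSM channels. The exponent $a$ from Lemma~\ref{lem:contract} is very small, however, so this bound does not compete with the scaling exponents of \cite{HAU,MHU}. It would be interesting to know whether an equally simple potential gives a good scaling exponent, or handles larger kernels.

\end{document}
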